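\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\nr}[1]{\|#1\|_{\B_{r,\alpha}}}
\newcommand{\no}[1]{\|#1\|_{\B_{1,0}}}
\newcommand{\nw}[1]{\|#1\|_{\B(\ell^p_w)}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[Optimal control on stability bounds and inversion norms]{Optimal control on stability bounds and inversion norms of localized matrices on graphs of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Beurling algebras $\B_{r,\alpha}$ of matrices on a graph of polynomial growth, acting on sequence spaces $\ell^p_w$ with Muckenhoupt weights. In the first part of the paper we compare lower stability bounds for different exponents and weights, and in the second part we estimate Beurling norms of inverses. We obtain polynomial bounds for all $\alpha>d(1-1/r)$ without a doubling assumption. They improve those of Fang, Shin and Sun, and we prove that their degrees are optimal on the lattice. For unweighted spaces we find the exact order of growth, logarithmic factors included. We also show that the endpoint algebra $\B_{1,0}$ admits norm-controlled inversion in $\B(\ell^p_w)$ for $1<p<\infty$, that the best control is exponential, and that there is no control in $\B(\ell^1)$ or $\B(\ell^\infty)$.
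\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a connected simple graph with vertex set $V$, geodesic distance $\rho$, closed balls $B(x,t)$ and counting measure $\mu$. Our only assumption on $\G$ is \emph{polynomial growth}: for some $d,D\ge1$,
\begin{equation}\label{growth}
\mu(B(x,t))\le D(t+1)^d,\qquad x\in V,\ t\ge0.
\end{equation}
The model is the lattice graph $\mathcal Z^d$. Another example is $\mathcal Z^2$ with a half-line attached at one vertex, for which $\mu$ is not doubling.

For $1\le p<\infty$ and a weight $w$ on $V$, the space $\ell^p_w$ has the norm $\|c\|_{p,w}=(\sum_x|c(x)|^pw(x))^{1/p}$. A matrix $A$ that is bounded on $\ell^p_w$ has \emph{$\ell^p_w$-stability} if its \emph{optimal lower stability bound}
$$\beta_{p,w}(A)=\inf\{\|Ac\|_{p,w}:\ \|c\|_{p,w}=1\}$$
is positive. For the trivial weight $w_0\equiv1$ we omit the subscript $w$ and allow $p=\infty$.

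We measure off-diagonal decay by the Beurling classes $\B_{r,\alpha}$, $1\le r\le\infty$, of \cite{Be,Su,SS}; see \eqref{norm}. Put $s=\alpha-d/r'$. These classes are Banach algebras when $s>0$ and at the \emph{endpoint} $(r,\alpha)=(1,0)$. For all other $r$ and $\alpha\ge0$, the class on $\mathcal Z^d$ contains unbounded operators. For $s>0$ our estimates involve the length
\begin{equation}\label{length}
\N(K)=\begin{cases}(K+1)^{1/\min(s,1)}&\text{if } s\ne1,\\ (K+1)(\ln(K+3))^{1/r'}&\text{if } s=1.\end{cases}
\end{equation}

For localized matrices on the lattice, stability does not depend on the exponent \cite{ABK,Te}, and in Beurling algebras it does not depend on the Muckenhoupt weight either \cite{Su}. On doubling graphs, Shin and Sun \cite{SS} bounded the ratio $\beta_p(A)/\beta_q(A)$ polynomially. Fang, Shin and Sun \cite{FSS} did the same for $\beta_{p,w}(A)/\beta_{q,w'}(A)$, assuming that $\alpha>\tilde d-d/r$ for a second dimension $\tilde d\ge d$ of the graph. In the first part of this paper we remove both assumptions and lower both degrees to their optimal values; see Theorem \ref{stab.thm} and Remark \ref{stab.rem}.

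\smallskip
A subalgebra $\mathcal A$ of a Banach algebra $\B$ admits \emph{norm-controlled inversion} in $\B$ if $\|A^{-1}\|_{\mathcal A}$ is bounded in terms of $\|A\|_{\mathcal A}$ and $\|A^{-1}\|_{\B}$ alone. The Wiener algebra has no such control in the algebra of continuous functions \cite{St,Ni}. For matrices with polynomial decay, polynomial control is known in $\B(\ell^2)$ \cite{Ba,GK,SS}, in $\B(\ell^p)$ for Baskakov--Gohberg--Sj\"ostrand algebras \cite{FS}, and in $\B(\ell^p_w)$ for Beurling algebras under the two assumptions above \cite{FSS}. The examples in \cite{SS,FSS} leave a gap between the upper and lower estimates of the degree. At the endpoint, $\B_{1,0}$ on the lattice is known to be inverse-closed in $\B(\ell^p_w)$ \cite{Su}.

In the second part of this paper we close these gaps and establish norm control at the endpoint; see Theorems \ref{inv.thm}, \ref{invend.thm} and \ref{opt.thm}. In the unweighted case the answer is complete. Among the matrices on $\mathcal Z^d$ with $\nr A\le1$, the worst cases are as follows, for large $K$ and $q\ne p$.
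$$
\begin{array}{l|c|c}
&\sup 1/\beta_q(A)\ \text{ given }\beta_p(A)\ge 1/K&\sup\nr{A^{-1}}\ \text{ given }\|A^{-1}\|_{\B(\ell^p)}\le K\\ \hline
s>0,\ 1\le p\le\infty&\approx K\N(K)^{d|1/p-1/q|}&\approx K\N(K)^{\alpha+d/r}\\
\text{endpoint},\ 1<p<\infty&e^{\Theta(K)}&e^{\Theta(K)}\\
\text{endpoint},\ p=1,\infty&\infty&\infty
\end{array}
$$
The upper bounds hold on every graph satisfying \eqref{growth}. The weighted results, and two questions that they leave open, are described in Section \ref{inv.sec}.

Section \ref{pre.sec} contains the preliminaries. Stability bounds are treated in Section \ref{stab.sec}, and inversion and optimality in Section \ref{inv.sec}. Theorem \ref{stab.thm} is proved in Section \ref{stab.sec}, and the remaining proofs are in Section \ref{proofs.sec}.

Notation: $p'$ is the conjugate exponent of $p$, $\chi_F$ is the indicator of $F$, $\delta_x=\chi_{\{x\}}$, and $\langle\zeta,c\rangle=\sum_x\zeta(x)c(x)$. Absolute values and inequalities of sequences and matrices are taken entrywise, and a sequence is identified with the diagonal matrix it defines. The constants in $\lesssim$ and $\approx$ depend only on $d,D,r,\alpha$ unless we say otherwise.

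\section{Preliminaries}\label{pre.sec}

Throughout the paper, either $s>0$ or $(r,\alpha)=(1,0)$. Note that $\alpha+d/r=s+d$.

\subsection{Beurling algebras and dyadic majorants}
For a matrix $A=(A(x,y))_{x,y\in V}$ put $h_A(n)=\sup_{\rho(x,y)\ge n}|A(x,y)|$. The algebra $\B_{r,\alpha}$ consists of the matrices for which
\begin{equation}\label{norm}
\nr A=\Big(\sum_{n\ge0}h_A(n)^r(n+1)^{\alpha r+d-1}\Big)^{1/r}
\end{equation}
is finite, with $\sup_nh_A(n)(n+1)^\alpha$ in place of \eqref{norm} when $r=\infty$. For $j\ge0$ set
$$B_j(x)=B(x,2^j-1),\qquad E_j(x,y)=2^{-jd}\chi_{B_j(x)}(y),\qquad P_j(x,y)=2^{-jd}e^{-\rho(x,y)/2^j}.$$
Then $B_0(x)=\{x\}$, $\mu(B_j(x))\le D2^{jd}$ and
\begin{equation}\label{EP}
e^{-1}E_j\le P_j\le\sum_{k\ge0}2^{kd}e^{-\lfloor2^{k-1}\rfloor}E_{j+k}.
\end{equation}
In particular $E_j$ and $P_j$ are bounded on $\ell^q$, uniformly in $j$ and $1\le q\le\infty$. Put $\lambda_j=2^{jd}h_A(\lfloor2^{j-1}\rfloor)$. For every $n\ge0$, the entries of $A$ with $\rho<2^n$ are dominated by $\sum_{j\le n}\lambda_jE_j$, and the other entries by $\sum_{j>n}\lambda_jE_j$. Define
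$$\omega_A(N)=\sum_{j\ge0}\lambda_j\min(1,2^j/N),\qquad N\ge1.$$

\begin{prop}\label{dyadic.prop}
Let $A\in\B_{r,\alpha}$.
\begin{itemize}
\item[(i)] $\|(2^{js}\lambda_j)_j\|_r\lesssim\nr A$. Conversely, $\nr{\sum_j\gamma_jE_j}\lesssim\|(2^{js}\gamma_j)_j\|_r$ for all $\gamma_j\ge0$.
\item[(ii)] $\omega_A(N)\to0$ as $N\to\infty$. If $s>0$ and $\epsilon_0>0$, there is $C_0=C_0(\epsilon_0,d,r,\alpha)\ge1$ such that $\omega_A(C_0\N(K))\le\epsilon_0\nr A/K$ for all $K>0$.
\end{itemize}
\end{prop}

By (i) and \eqref{EP}, we have $\nr{e^{-\rho/N}}\lesssim N^{s+d}$ for $N\ge1$, and $(1+\rho(x,y))^{s+d}|A(x,y)|\lesssim\nr A$.

\subsection{Weighted norm inequalities}
For $1\le p<\infty$ and a weight $w$ we write
$$v=w^{1/p},\qquad\|c\|=\|vc\|_p=\|c\|_{p,w},\qquad\|\zeta\|_*=\|\zeta/v\|_{p'},$$
so that $\|\cdot\|_*$ is the dual norm of $\|\cdot\|$. The weight $w$ is a \emph{Muckenhoupt $A_p$-weight} if
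\begin{equation}\label{Ap}
\|\chi_B\|\,\|\chi_B\|_*\le[w]\,\mu(B)\quad\text{for all balls }B.
\end{equation}
The least constant $[w]\ge1$ equals $A_p(w)^{1/p}$ in the notation of \cite{FSS}. If $p>1$, then $\|\cdot\|_*$ is the norm of $\ell^{p'}_{w^{1-p'}}$, and $w^{1-p'}$ is an $A_{p'}$-weight with the same constant in \eqref{Ap}.

\begin{prop}\label{weight.prop}
Let $w$ be an $A_p$-weight.
\begin{itemize}
\item[(i)] $\nw{E_j}\le2^dD[w]$, and hence $\nw A\lesssim[w]\no A$.
\item[(ii)] $\|e^{-\rho(x,\cdot)/t}\|\,\|e^{-\rho(x,\cdot)/t}\|_*\lesssim[w]t^d$ for $x\in V$ and $t\ge1$.
\item[(iii)] There are $\epsilon\in(0,1]$ and $C$, depending on $d,D,p,[w]$, such that
$\|\chi_B\|\,\|\chi_{B'}\|_*\le C\mu(B)^\epsilon\mu(B')^{1-\epsilon}$
for concentric balls $B\subset B'$. If $p>1$, this also holds with the two norms interchanged.
\end{itemize}
\end{prop}

Given $N\ge1$, put $e_x=e^{-\rho(x,\cdot)/N}$. We measure the oscillation of $w$ at scale $N$ by
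$$\Omega_w(N)=\sup_{x,y\in V}\frac{v(y)}{v(x)}\Big(e_x(y)+\frac{\|e_x\|\,\|e_y\|_*}{[w]N^d}\Big).$$

\begin{prop}\label{omega.prop}
We have $\Omega_{w_0}(N)\lesssim1$ and $\Omega_w(N)\lesssim[w]N^d$. With constants depending also on $p$ and $[w]$, we have $\Omega_w(N)\lesssim N^{d(1-\epsilon)}$. If $\G=\mathcal Z^d$ and $w_\theta=(1+\rho(0,\cdot))^\theta$ is an $A_p$-weight, then $\Omega_{w_\theta}(N)\lesssim N^{|\theta|/p}$, with a constant depending also on $p$ and $\theta$.
\end{prop}

\section{Optimal control on lower stability bounds}\label{stab.sec}

In this section we compare the stability bounds of one matrix in two spaces. From now on, $\epsilon_0>0$ is a sufficiently small constant depending on $d,D,r,\alpha$, and $C_0$ is given by Proposition \ref{dyadic.prop}.

\begin{thm}\label{stab.thm}
Let $\G$ satisfy \eqref{growth}, let $1\le r\le\infty$ and $\alpha>d/r'$, and let $A\in\B_{r,\alpha}$.
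\begin{itemize}
\item[(i)] Let $1\le p,q<\infty$, let $w$ be an $A_p$-weight and $w'$ an $A_q$-weight, and suppose that $\beta_{p,w}(A)>0$. Put $K=[w]\nr A/\beta_{p,w}(A)$ and $N=C_0\N(K)$. Then
$$\frac{\beta_{p,w}(A)}{\beta_{q,w'}(A)}\lesssim[w']\,\Omega_w(N)N^d\lesssim[w][w']\,\N(K)^{2d}.$$
\item[(ii)] If $1\le p,q\le\infty$ and $\beta_p(A)>0$, then
$$\frac{\beta_p(A)}{\beta_q(A)}\lesssim\N\Big(\frac{\nr A}{\beta_p(A)}\Big)^{d|1/p-1/q|}.$$
\end{itemize}
\end{thm}

\begin{thm}\label{stabend.thm}
Let $\G$ satisfy \eqref{growth} and let $A\in\B_{1,0}$.
\begin{itemize}
\item[(i)] If $A$ has $\ell^p_w$-stability for one $1\le p<\infty$ and one $A_p$-weight $w$, then it has $\ell^p_w$-stability for all of them.
\item[(ii)] If $1<p<\infty$, $1\le q\le\infty$ and $\beta_p(A)>0$, then with $C=C(d,D,p,q)$,
$$\frac{\no A}{\beta_q(A)}\le\exp\Big(C\frac{\no A}{\beta_p(A)}\Big).$$
\end{itemize}
\end{thm}

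\begin{rem}\label{stab.rem}
The bound in \cite[Theorem 3.1]{FSS} has degree $(\tilde d+d+1)/\min(s,1)$ in the variable $[w]K$. Theorem \ref{stab.thm}(i) has degree $2d/\min(s,1)$ in $K$. In the unweighted case put $\gamma=d|1/p-1/q|/\min(s,1)$. The bound of \cite[Theorem 4.1]{SS} for $\nr A/\beta_q(A)$ has degree $(1-\gamma/K_0)^{-K_0}\ge e^\gamma$ in $\nr A/\beta_p(A)$, where $K_0$ is a large integer. Theorem \ref{stab.thm}(ii) gives the degree $1+\gamma$. On the lattice, Theorem \ref{stabend.thm}(i) is due to Sun \cite{Su}.
\end{rem}

As in \cite[Lemma 3.4]{FSS}, we shall dominate $|c|$ by a localized matrix applied to $|Ac|$. The doubling property enters there through coverings by balls. We replace the coverings by conjugation with slowly varying functions, a device that goes back to Combes and Thomas \cite{CT}. In the next three lemmas $A\in\B_{r,\alpha}$, $w$ is an $A_p$-weight, and $N\ge1$ satisfies
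\begin{equation}\label{hyp}
[w]\,\omega_A(N)\le\epsilon_0\beta,\qquad\text{where }\beta:=\beta_{p,w}(A)>0.
\end{equation}
Let $2^n\le N<2^{n+1}$, and let $A^\flat$ retain the entries of $A$ with $\rho<2^n$. Denote by $\U$ the set of positive sequences $u$ with $u(x)\le e^{2\rho(x,y)/N}u(y)$ for all $x,y$.

\begin{lem}\label{conj.lem}
If $u\in\U$ and $uc\in\ell^p_w$, then $\beta\|uc\|\le2\|uA^\flat c\|$. This also holds for $p=\infty$ and $w=w_0$, with $[w]=1$.
\end{lem}

A stable matrix need not have a linear left inverse of norm comparable to $1/\beta$. The next lemma allows us to split the right-hand side as if it had one.

\begin{lem}\label{super.lem}
Let $c$, $\zeta\ge0$ and $F_k\ge0$, $k\ge1$, be finitely supported, with $|A^\flat c|\le\sum_kF_k$. Then for any $u_k\in\U$,
$$\beta\langle\zeta,|c|\rangle\le2\sum_k\|u_kF_k\|\,\|\zeta/u_k\|_*.$$
\end{lem}

\begin{lem}\label{dom.lem}
There is a matrix $M\ge0$ such that $|c|\le M|Ac|$ for all $c\in\ell^p_w$, and
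$$\no M\lesssim\beta^{-1}\Omega_w(N)N^d,\qquad
\nr M\lesssim\beta^{-1}\Omega_w(N)N^d\big(N^s+[w]\beta^{-1}\nr A\big).$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{stab.thm}]
(i) The number $N=C_0\N(K)$ satisfies \eqref{hyp}. By Lemma \ref{dom.lem} and Proposition \ref{weight.prop}(i), we have $\|c\|_{q,w'}\lesssim[w']\no M\|Ac\|_{q,w'}$ for finitely supported $c$, and hence on $\ell^q_{w'}$. Now apply Proposition \ref{omega.prop}.

(ii) Take the same $N$, with $w=w_0$. Assume that $q\ne p$, and put $1/t=|1/p-1/q|$, $f=Ac$ and $\omega=\omega_A(N)$. For $g\in\ell^a$, $1\le a<\infty$, the sequence $g^*=\sup_z|g(z)|e_z$ satisfies
$$g^*\ge|g|,\qquad\|g^*\|_a^a\le\sum_{z,x}|g(z)|^ae_z(x)\lesssim N^d\|g\|_a^a.$$

Let $q>p$ and $c\in\ell^q$. Put $S=\sup\{\|uc\|_p:u\in\U,\ \|u\|_t\le1\}\le\|c\|_q$. For such a $u$ and $j>n$, the sequence $u_j=(P_ju^p)^{1/p}$ lies in $\U$, and $\|u_j\|_t\lesssim1$ because $t\ge p$. By H\"older's inequality and the symmetry of $E_j$,
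$$\|uE_j|c|\|_p\lesssim\langle E_ju^p,|c|^p\rangle^{1/p}\lesssim\|u_jc\|_p\lesssim S.$$
Lemma \ref{conj.lem} therefore gives $\beta S\lesssim\|f\|_q+\omega S$, and so $\beta S\lesssim\|f\|_q$ by \eqref{hyp}. Choose $g$ with $\|g\|_t=1$ and $\|gc\|_p\ge\|c\|_q/2$. Since $g^*\in\U$, we get $\|c\|_q\le2\|g^*c\|_p\lesssim N^{d/t}S$, which proves the claim.

Let $q<p$. It suffices to consider finitely supported $c\ne0$. Put
$$\Psi=N^{-d/p}f^*+\sum_{j>n}\lambda_jP_j|c|,\qquad u=\Psi^{-q/t},\qquad Z=N^{d/t}\|f\|_q+\omega\|c\|_q.$$
Then $u\in\U$ and $\|\Psi\|_q\lesssim Z$. Since $q/t=1-q/p$, we have $|uf|\le(N^{d/t}|f|)^{q/p}$ and $|u(A-A^\flat)c|\le e\Psi^{q/p}$. By Lemma \ref{conj.lem},
$$\beta\|c\|_q\le\beta\|uc\|_p\|1/u\|_t\lesssim Z^{q/p}Z^{q/t}=Z.$$
The term $\omega\|c\|_q$ is absorbed by \eqref{hyp}.
\end{proof}

\section{Norm-controlled inversion}\label{inv.sec}

In this section we estimate the Beurling norm of the inverse, first for $s>0$ and then at the endpoint. We then show that the estimates of both sections are optimal.

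\begin{thm}\label{inv.thm}
Let $\G$ satisfy \eqref{growth}, let $1\le r\le\infty$, $\alpha>d/r'$ and $1\le p<\infty$, and let $w$ be an $A_p$-weight. Suppose that $A\in\B_{r,\alpha}$ is invertible in $\B(\ell^p_w)$. Put $K=[w]\nr A\nw{A^{-1}}$ and $N=C_0\N(K)$. Then
$$\nr{A^{-1}}\lesssim\nw{A^{-1}}\,\Omega_w(N)\,\N(K)^{\alpha+d/r}.$$
For $w=w_0$ the factor $\Omega_w(N)$ may be omitted, and $p=\infty$ is allowed.
\end{thm}

\begin{thm}\label{invend.thm}
Let $\G$ satisfy \eqref{growth}, let $1\le p<\infty$, and let $w$ be an $A_p$-weight. If $A\in\B_{1,0}$ is invertible in $\B(\ell^p_w)$, then $A^{-1}\in\B_{1,0}$. If $p>1$, then with $C=C(d,D,p,[w])$,
$$\no A\no{A^{-1}}\le\exp\big(C\no A\nw{A^{-1}}\big).$$
\end{thm}

\begin{rem}
Inserting $\Omega_w(N)\lesssim[w]N^d$ in Theorem \ref{inv.thm} gives the degree in \cite[Theorem 4.1]{FSS}, now in the variable $K$ rather than $[w]K$ and without the two assumptions made there. By Proposition \ref{omega.prop}, the degree is strictly smaller for every fixed weight. For $w=w_0$, $p=2$ and Ahlfors regular graphs, the upper bound is that of \cite{SS}. For $w=w_0$ and $r=\infty$ on the lattice, see also \cite{FS}.

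The introduction of the arXiv version of \cite{SS} states, with a reference to \cite{St}, that $\B_{1,0}$ on $\mathcal Z$ has no norm-controlled inversion in $\B(\ell^2)$. The paper \cite{St} concerns the larger Wiener algebra, and Theorem \ref{invend.thm} shows that its conclusion does not pass to $\B_{1,0}$.
\end{rem}

On the lattice graph $\mathcal Z^d$, consider the best control functions
\begin{align*}
\mathcal S_{p,q}(K)&=\sup\{1/\beta_q(A):\ \nr A\le1,\ \beta_p(A)\ge1/K\},\\
\mathcal I_{p,w}(K)&=\sup\{\nr{A^{-1}}:\ \nr A\le1,\ \nw{A^{-1}}\le K\}.
\end{align*}
In the next two statements, constants may depend also on the exponents, on $\theta$ and $\eta$, and on the Muckenhoupt constants.

\begin{thm}\label{opt.thm}
The following hold on $\mathcal Z^d$ for all sufficiently large $K$.
\begin{itemize}
\item[(i)] Let $s>0$ and $1\le p,q\le\infty$, and let $w_\theta$ be an $A_p$-weight ($\theta=0$ if $p=\infty$). Then
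$$\mathcal S_{p,q}(K)\approx K\N(K)^{d|1/p-1/q|},\qquad\mathcal I_{p,w_\theta}(K)\approx K\N(K)^{\alpha+d/r+|\theta|/p}.$$
\item[(ii)] Let $s>0$, $1\le p,q<\infty$ and $0<\eta<d$. There are an $A_p$-weight $w$ and an $A_q$-weight $w'$, whose constants are bounded independently of $K$, and a matrix $A$ such that $\nr A\le1$, $\nw{A^{-1}}\le K$ and
$$1/\beta_{q,w'}(A)\gtrsim K\N(K)^{2d-2\eta},\qquad\nr{A^{-1}}\gtrsim K\N(K)^{\alpha+d/r+d-\eta}.$$
\item[(iii)] Let $(r,\alpha)=(1,0)$ and $q\ne p$. If $1<p<\infty$, then $\ln\mathcal S_{p,q}(K)\approx K$, and $\ln\mathcal I_{p,w}(K)\approx K$ for every $A_p$-weight $w$. If $p=1$ or $p=\infty$, then $\mathcal S_{p,q}(K)=\mathcal I_{p,w_0}(K)=\infty$.
\end{itemize}
\end{thm}

Parts (i) and (ii) rest on the following construction. It shows that up to distance $\N(K)$, the hypothesis $\nr A\le1$ gives no gain over the trivial estimate for $A^{-1}$.

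\begin{prop}\label{transport.prop}
Let $s>0$ and $1\le p<\infty$, and let $w$ be an $A_p$-weight on $\mathcal Z^d$. There is $c_0>0$ with the following property for large $K$. If $\xi,\zeta\ge0$ are supported in one ball of radius $c_0\N(K)$, then there is a matrix $A$, equal to a multiple of $I$ up to finitely many entries, such that
$$\nr A\le1,\qquad\nw{A^{-1}}\le K,\qquad\langle\zeta,A^{-1}\xi\rangle\ge c_0K\|\zeta\|_*\|\xi\|.$$
\end{prop}

Two weighted questions are not settled here. For $s>0$ we do not determine the exact orders for every individual weight. At the endpoint, for a matrix that is stable but not invertible on a weighted space, our bounds depend on the decay of $\omega_A$, and we do not know whether they can be made exponential in $\no A/\beta_{p,w}(A)$.

\section{Proofs}\label{proofs.sec}

\subsection{Proof of Proposition \ref{dyadic.prop}}
Since $\alpha r+d-1=(s+d)r-1$ and $h_A$ decreases, grouping \eqref{norm} into dyadic blocks gives $\nr A\approx\|(2^{js}\lambda_j)_j\|_r$. For $A=\sum_j\gamma_jE_j$ we have $2^{ks}\lambda_k\le\sum_{j\ge k}2^{(k-j)(s+d)}2^{js}\gamma_j$, and Young's inequality completes the proof of (i).

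As $\sum_j\lambda_j<\infty$, we have $\omega_A(N)\to0$. For $s>0$, H\"older's inequality bounds $\omega_A(N)/\nr A$ by a multiple of $\|(2^{-js}\min(1,2^j/N))_j\|_{r'}$. This is $\lesssim N^{-\min(s,1)}$ if $s\ne1$, and $\lesssim N^{-1}(\ln(eN))^{1/r'}$ if $s=1$. Now (ii) follows from \eqref{length}.

\subsection{Proof of Proposition \ref{weight.prop}}
(i) We use the argument of \cite[Proposition 2.5]{FSS}. Write $w(F)=\sum_{x\in F}w(x)$. By H\"older's inequality and \eqref{Ap} for $B_{j+1}(x)$,
$$E_j|c|(x)\le2^dD[w]\,\|\chi_{B_j(x)}c\|\,w(B_{j+1}(x))^{-1/p}.$$
Take $p$-th powers and sum against $w(x)$. It remains to observe that $\sum_{x\in B_j(z)}w(x)/w(B_{j+1}(x))\le1$, because $B_j(z)\subset B_{j+1}(x)$ for $x\in B_j(z)$.

(ii) Use $e^{-\rho(x,\cdot)/t}\le\sum_{k\ge1}e^{1-k}\chi_{B(x,kt)}$ in both factors, and apply \eqref{Ap} and \eqref{growth} to the larger of each pair of balls.

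(iii) If $F$ is a subset of a ball $B'$, then $\mu(F)\le\|\chi_F\|\|\chi_{B'}\|_*\le[w]\mu(B')(w(F)/w(B'))^{1/p}$. Taking $F=B'\setminus B$, we see that $\mu(B')\ge2\mu(B)$ implies $w(B)\le(1-(2[w])^{-p})w(B')$. Increasing the radius of a ball by one multiplies its measure by at most $2^dD$. So between any concentric balls $B\subset B'$ there is a chain of concentric balls, with at least $\ln(\mu(B')/\mu(B))/\ln(2^{d+1}D)-1$ steps, in which each step at least doubles the measure. Hence $\|\chi_B\|/\|\chi_{B'}\|\le C(\mu(B)/\mu(B'))^\epsilon$, and \eqref{Ap} gives the claim. For $p>1$, apply this to $w^{1-p'}$ as well.

\subsection{Proof of Proposition \ref{omega.prop}}
The case $w=w_0$ follows from $\sum_ze_x(z)\lesssim N^d$. In general put
\begin{equation}\label{ab}
a(x)=\|e_x\|/v(x),\qquad b(y)=v(y)\|e_y\|_*.
\end{equation}
Both are at most $\|e_x\|\|e_x\|_*$ when evaluated at $x$, so both are $\lesssim[w]N^d$. Also $e_x(y)v(y)/v(x)\le b(y)$. Thus $\Omega_w(N)\lesssim\sup b\lesssim[w]N^d$. Proposition \ref{weight.prop}(iii) with $B=\{y\}$ and $B'=B(y,kN)$, $k\ge1$, gives $b(y)\lesssim N^{d(1-\epsilon)}$.

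For $w_\theta$ we have $v(y)/v(x)\le(1+\rho(x,y))^{|\theta|/p}$. This handles the first term of $\Omega_{w_\theta}$. It also gives $a\lesssim N^{(d+|\theta|)/p}$ and $b\lesssim N^{d/p'+|\theta|/p}$. A fixed proportion of the points of $B(x,N)$ are at least as far from $0$ as $x$ is. So $\|e_x\|\gtrsim N^{d/p}v(x)$ if $\theta\ge0$, and $\|e_x\|_*\gtrsim N^{d/p'}/v(x)$ if $\theta<0$. By Proposition \ref{weight.prop}(ii), $b\lesssim N^{d/p'}$ in the first case and $a\lesssim N^{d/p}$ in the second. In both cases $a(x)b(y)\lesssim N^{d+|\theta|/p}$.

\subsection{Proof of Lemma \ref{conj.lem}}
If $\rho(x,y)\le N$, then $|u(x)/u(y)-1|\le7\rho(x,y)/N$. Therefore
$$|uA^\flat u^{-1}-A|\le7\sum_j\lambda_j\min(1,2^j/N)E_j.$$
By Proposition \ref{weight.prop}(i) and \eqref{hyp}, the right side has operator norm at most $\beta/2$. Apply $uA^\flat u^{-1}$ to $uc$.

\subsection{Proof of Lemma \ref{super.lem}}
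Since $A^\flat c$ is finitely supported, for every $\eta>0$ it is dominated by $1+\eta$ times a finite subsum. So we may assume that the sum is finite, and that $\zeta$ and all $F_k$ are nonzero. Rescale $u_k$ so that $\|\zeta/u_k\|_*=1$, and put $t_k=\|u_kF_k\|$ and $t=\sum_kt_k$.

For $p>1$ let $u=(\sum_kt_ku_k^{-p'})^{-1/p'}$. Then $u\in\U$ and $\|\zeta/u\|_*=t^{1/p'}$. H\"older's inequality gives
$$u\sum_kF_k\le\Big(\sum_kt_k^{1-p}(u_kF_k)^p\Big)^{1/p},$$
so that $\|u\sum_kF_k\|\le t^{1/p}$. For $p=1$ the same two norm estimates hold with $u=\min_ku_k$. By Lemma \ref{conj.lem}, $\beta\langle\zeta,|c|\rangle\le\beta\|uc\|\|\zeta/u\|_*\le2t$.

\subsection{Proof of Lemma \ref{dom.lem}}
All scale indices in this proof are larger than $n$. Put $\omega=\omega_A(N)$ and
$$\eta_j=\sum_{n<i\le j}2^{-(s+1)(j-i)}\lambda_i,\qquad H=\sum_j\eta_jE_j.$$
Then $\lambda_j\le\eta_j\le2^{(s+1)k}\eta_{j+k}$ for $k\ge0$, and $\sum_j\eta_j\le2\omega$. By \eqref{EP} and Proposition \ref{dyadic.prop}(i),
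\begin{equation}\label{H}
\sum_j\eta_jP_j\lesssim H,\qquad\no H\lesssim\omega,\qquad\nr H\lesssim\nr A.
\end{equation}
We shall repeatedly use the following consequence of the triangle inequality:
\begin{equation}\label{tri}
e^{-\rho(x,z)/t}E_j(z,y)\le eP_j(x,y),\qquad0<t\le2^j.
\end{equation}

Let $c$ be finitely supported and let $f=Ac$. Then
\begin{equation}\label{split}
|A^\flat c|\le\sum_y|f(y)|\delta_y+\sum_j\sum_y\lambda_j|c(y)|E_j(\cdot,y).
\end{equation}
We apply Lemma \ref{super.lem} to \eqref{split} with $\zeta=E_i(x,\cdot)$. For the term $\delta_y$ take $u=e_y^{-2}$. By \eqref{tri}, and with $b$ as in \eqref{ab},
$$\|u\delta_y\|\|\zeta/u\|_*\le eP_i(x,y)b(y).$$
For the term $E_j(\cdot,y)$ with $j\ge i$, take $u=\varphi^2$, where $\varphi=e^{-\rho(x,\cdot)/2^i}$. Then $uE_j(\cdot,y)\le eP_j(x,y)\varphi$ and $\zeta/u\le e^32^{-id}\varphi$. Proposition \ref{weight.prop}(ii) gives
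$$\|uE_j(\cdot,y)\|\,\|\zeta/u\|_*\lesssim[w]P_j(x,y).$$
For $j<i$ take $u=e^{2\rho(y,\cdot)/2^j}$. The symmetric argument bounds the same product by a multiple of $[w]P_i(x,y)$. All these functions $u$ belong to $\U$. Therefore
$$\beta E_i|c|\lesssim P_i(b|f|)+[w]\sum_j\lambda_jP_{\max(i,j)}|c|.$$
Multiply by $\eta_i$ and sum over $i$. By \eqref{H}, $\sum_{i,j}\eta_i\lambda_jP_{\max(i,j)}\lesssim\omega H$, and so $\beta H|c|\lesssim H(b|f|)+[w]\omega H|c|$. Since $H|c|$ is finite, \eqref{hyp} yields
\begin{equation}\label{Hc}
\beta H|c|\lesssim H(b|f|).
\end{equation}

Next apply Lemma \ref{conj.lem} with $u=e_x^2$. By \eqref{split}, \eqref{tri} and \eqref{H},
$$\beta v(x)|c(x)|\le2\|e_x^2A^\flat c\|\lesssim\sum_yv(y)e_x(y)^2|f(y)|+\|e_x\|\,H|c|(x).$$
Together with \eqref{Hc} and the definition of $\Omega_w$, this gives $|c|\le M|f|$ with
$$M=C\beta^{-1}\Omega_w(N)\big(e^{-\rho/N}+[w]N^d\beta^{-1}H\big).$$
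The norm bounds follow from \eqref{H} and \eqref{hyp}. As $M$ is bounded on $\ell^p_w$, the inequality extends to all $c\in\ell^p_w$.

\subsection{Proof of Theorem \ref{inv.thm}}
Here $\beta^{-1}=\nw{A^{-1}}$, and $N$ satisfies \eqref{hyp}. Lemma \ref{dom.lem} with $c=A^{-1}\delta_y$ gives $|A^{-1}|\le M$. Since $K\le N^s$, we have $\nr M\lesssim\beta^{-1}\Omega_w(N)N^{s+d}$. The case $p=\infty$ follows by applying the case $p=1$ to the transpose $A^T$.

\subsection{Proof of Theorem \ref{invend.thm}}\label{end.sub}
By Proposition \ref{dyadic.prop}(ii), some $N$ satisfies \eqref{hyp}. Then Lemma \ref{dom.lem} gives $|A^{-1}|\le M\in\B_{1,0}$. This $N$ is not controlled by $\no A$ and $\beta$, so the exponential bound needs a different argument. We use commutators with cutoff functions, as in \cite{Sj,SS}, but at all scales around one vertex.

Let $1<p<\infty$. In this subsection and the next, constants may depend also on $p$ and $[w]$. Normalize $\no A=1$ and put $\kappa=1/\beta_{p,w}(A)$, so that $\kappa\gtrsim1$. With $\epsilon$ from Proposition \ref{weight.prop}(iii) and $\gamma=\min(1,\epsilon d)$, set
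$$\tau_j=2^{-\gamma j}+\sum_{i\ge0}2^{-\gamma|i-j|}\lambda_i.$$
Then $\tau_0\ge1$, $\lambda_j\le\tau_j$, $1/2\le\tau_{j+1}/\tau_j\le2$ and $\sum_j\tau_j\lesssim1$. Steps 1 and 2 use only the stability of $A$.

\emph{Step 1: a local inequality.} Fix $x$ and $j\ge0$, and write $\chi_i=\chi_{B_i(x)}$. The cutoff $\psi=\max(0,\min(1,2-2^{-j}\rho(x,\cdot)))$ is $2^{-j}$-Lipschitz and satisfies $\chi_j\le\psi\le\chi_{j+1}$. So the commutator $[A,\psi]=A\psi-\psi A$ satisfies
\begin{equation}\label{comm}
\begin{split}
|[A,\psi](z,z')|\le{}&\sum_{i\le j}2^{i-j}\lambda_i\,\chi_{j+2}(z)E_i(z,z')\chi_{j+2}(z')\\
&+\sum_{i>j}2^{-id}\lambda_i\big(\chi_{i+1}(z)\chi_{j+1}(z')+\chi_{j+1}(z)\chi_{i+1}(z')\big).
\end{split}
\end{equation}
Because $p>1$, Proposition \ref{weight.prop}(iii) gives $2^{-id}\|\chi_{i+1}\|\|\chi_{j+1}\|_*\lesssim2^{-\gamma(i-j)}$ for $i>j$. Since $\|\psi c\|\le\kappa\|A\psi c\|$, we obtain
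\begin{equation}\label{local}
\kappa^{-1}\|\chi_jc\|\lesssim\|\psi Ac\|+\tau_j\|\chi_{j+2}c\|+\|\chi_{j+1}\|\sum_{i>j}\tau_iE_i|c|(x).
\end{equation}
Define
$$m_j(c)=2^{-jd}\|\chi_j\|_*\|\chi_jc\|.$$
Then $m_0(c)=|c(x)|$ and $E_j|c|(x)\le m_j(c)$. Multiplying \eqref{local} by $2^{-jd}\|\chi_j\|_*$ and using \eqref{Ap}, we get
\begin{equation}\label{local2}
m_j(c)\lesssim\kappa\Big(m_{j+1}(Ac)+\tau_{j+2}m_{j+2}(c)+\sum_{i>j}\tau_iE_i|c|(x)\Big).
\end{equation}
This holds for $c\in\ell^p_w$, and also for $c\in\ell^\infty$ if $w=w_0$. In both cases $m_j(c)$ is bounded in $j$, by \eqref{Ap}.

\emph{Step 2: a Gronwall argument.} For nonnegative sequences $m$ and $g$, with $m$ bounded,
\begin{equation}\label{gron}
m_j\le g_j+C\kappa\sum_{i>j}\tau_im_i\ \text{ for all }j\ge0\quad\Longrightarrow\quad m_0\le e^{C'\kappa}\sum_j\tau_jg_j.
\end{equation}
Indeed, $S_j=\sum_{i>j}\tau_im_i$ tends to zero and satisfies $S_{j-1}\le(1+C\kappa\tau_j)S_j+\tau_jg_j$, while $\prod_j(1+C\kappa\tau_j)\le e^{C''\kappa}$. From \eqref{local2} and \eqref{gron} we conclude that
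\begin{equation}\label{point}
|c(x)|\le e^{C\kappa}\sum_j\tau_jm_j(Ac).
\end{equation}

\emph{Step 3: averages of a column of the inverse.} Let $g=A^{-1}\delta_y$. Apply \eqref{point} at the vertex $y$ to the matrix $A^T$ on the dual space, with $c=(A^T)^{-1}\zeta$. For finitely supported $\zeta$ this gives
\begin{equation}\label{dual}
|\langle\zeta,g\rangle|\le e^{C\kappa}\sum_j\tau_j2^{-jd}\|\chi_{B_j(y)}\|\,\|\chi_{B_j(y)}\zeta\|_*.
\end{equation}
Taking $|\zeta|\le1$ and using \eqref{Ap}, we obtain $\|g\|_1\le e^{C\kappa}$. Hence $E_i|g|(x)\le e^{C\kappa}2^{-id}$ for all $i$ and $x$.

Now let $2^J\le\rho(x,y)<2^{J+1}$ with $J\ge3$, and let $i\le J-1$. If $\zeta$ is supported in $B_i(x)$, only the terms with $j\ge J$ occur in \eqref{dual}, and for them $B_i(x)\subset B_{j+2}(y)$. By duality and \eqref{Ap},
$$m_i(g)\le e^{C\kappa}2^{-id}\sum_{j\ge J}\tau_j2^{-jd}\|\chi_{B_j(y)}\|\,\|\chi_{B_i(x)}\|_*\le e^{C'\kappa}2^{-id}.$$

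\emph{Step 4: the entries of the inverse.} For $j\le J-3$ we have $m_{j+1}(Ag)=0$. So \eqref{local2} and Step 3 give
$$m_j(g)\le C\kappa\sum_{j<i\le J-3}\tau_im_i(g)+e^{C\kappa}\sum_{i\ge J-2}\tau_i2^{-id}.$$
Apply \eqref{gron}, with both sequences set to zero for $j>J-3$. The result is
$$|A^{-1}(x,y)|\le e^{C\kappa}\sum_{i\ge J-2}\tau_i2^{-id}\le e^{C'\kappa}\sum_{i\ge0}\tau_iE_{i+3}(x,y).$$
The last bound also holds when $\rho(x,y)<8$, since $\|g\|_1\le e^{C\kappa}$ and $\tau_0\ge1$. The sequence $\tau$ does not depend on $x$ or $y$, so Proposition \ref{dyadic.prop}(i) completes the proof.

\subsection{Proof of Theorem \ref{stabend.thm}}
Part (i) follows from Proposition \ref{dyadic.prop}(ii) and Lemma \ref{dom.lem}, as in the proof of Theorem \ref{stab.thm}(i).

For (ii) we keep the notation of Subsection \ref{end.sub}, with $w=w_0$. Since $m_j(f)\lesssim(E_j|f|^p(x))^{1/p}$ and $E_j$ is bounded on $\ell^{q/p}$, the case $q\ge p$ follows from \eqref{point}.

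Let $q<p$. We shall solve $A^Tg=\zeta$ with a good bound in $\ell^{q'}$, imitating the Caccioppoli inequality for the $p$-Laplacian. Let $\zeta$ be finitely supported. The functional $\frac1p\|Ac\|_p^p-\operatorname{Re}\langle\zeta,c\rangle$ is convex, continuous and coercive on $\ell^p$, so it has a minimizer $c$. With $f=Ac$ and $g=|f|^{p-2}\bar f$, we have $|g|^{p'}=|f|^p$ and
\begin{equation}\label{euler}
\langle g,Ac'\rangle=\langle\zeta,c'\rangle,\qquad c'\in\ell^p.
\end{equation}
Fix $x$. For $t\in\{p,p'\}$ put
$$X_j=E_j\big(|f|^p+|c/\kappa|^p\big)(x),\qquad S_j(t)=\kappa\sum_{i>j}\tau_iX_i^{1/t},\qquad\Phi(x)=\sup_jE_j|\zeta|^{p'}(x).$$
The sequence $X_j$ is bounded, and $X_{j+1}\le2^dX_{j+2}$. By \eqref{local},
$$X_j\lesssim2^{-jd}\langle\psi,|f|^p\rangle+S_j(p)^p.$$
Taking $c'=\psi c$ in \eqref{euler} gives $\langle\psi,|f|^p\rangle=\langle\zeta,\psi c\rangle-\langle g,[A,\psi]c\rangle$. By \eqref{comm} and H\"older's inequality,
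$$2^{-jd}\langle\psi,|f|^p\rangle\lesssim X_{j+2}^{1/p}\big(\kappa\Phi(x)^{1/p'}+S_j(p')\big)+X_{j+2}^{1/p'}S_j(p).$$
Young's inequality now yields
\begin{equation}\label{cacc}
X_j\le\tfrac12X_{j+2}+C\big(\kappa^{p'}\Phi(x)+S_j(p)^p+S_j(p')^{p'}\big).
\end{equation}
For $L\ge1$ let $\Lambda_j=\exp(L\kappa\sum_{i\le j}\tau_i)\le e^{CL\kappa}$, and let $Y=\sup_j\Lambda_jX_j<\infty$. Since $\kappa\tau_i\Lambda_i^{-1/t}\le(t/L)(\Lambda_{i-1}^{-1/t}-\Lambda_i^{-1/t})$, we have $\Lambda_jS_j(t)^t\le(t/L)^tY$. Multiply \eqref{cacc} by $\Lambda_j$ and take $L$ to be a large constant. Then $Y\le\frac34Y+e^{C\kappa}\Phi(x)$, and so
$$|g(x)|^{p'}\le X_0\le e^{C'\kappa}\Phi(x).$$
By \eqref{growth} and the Vitali covering lemma, the maximal operator $\sup_jE_j$ is of weak type $(1,1)$. It is bounded on $\ell^\infty$, and hence on $\ell^{q'/p'}$. Therefore $\|g\|_{q'}\le e^{C\kappa}\|\zeta\|_{q'}$, where $C$ now depends on $q$. For $c'\in\ell^q\subset\ell^p$, \eqref{euler} gives $|\langle\zeta,c'\rangle|\le e^{C\kappa}\|\zeta\|_{q'}\|Ac'\|_q$. Taking the supremum over $\zeta$ proves (ii).

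\subsection{Proof of Proposition \ref{transport.prop}}
Put $N=\N(K)$ and normalize $\|\xi\|=\|\zeta\|_*=1$. It suffices to treat balls of radius $N$ and to prove the three inequalities up to constants. One then divides $A$ and $K$ by suitable constants.

\emph{Step 1: routes.} Let $M\ge0$ be a matrix, and let $\nu_0,\nu_1$ be finitely supported probability vectors. An \emph{$M$-route} from $\nu_0$ to $\nu_1$ consists of a matrix $J\ge0$ and a sequence $\pi\ge0$, both finitely supported, such that
$$J^T\one-J\one=\nu_0-\nu_1,\qquad J\one\le\pi,\qquad J^T\one\le\pi,\qquad J(z',z)\frac{v(z)}{v(z')}\le M(z',z)\pi(z')^{1/p'}\pi(z)^{1/p}.$$
Here $0^0=1$, and $J(z',z)$ is the flow from $z$ to $z'$. The \emph{cost} of the route is $\|\pi\|_1$. By H\"older's inequality, the last condition is preserved under nonnegative linear combinations. So $M$-routes can be concatenated and averaged, and their costs are then added and averaged.

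We claim that there is $M$ with $\nr M\lesssim1$ such that $\delta_y$ and $\delta_x$ are joined by an $M$-route of cost $\lesssim K$ whenever $\rho(x,y)\le2N$. By averaging, the same is then true of any two probability vectors in a ball of radius $N$.

\emph{The case $s>1$.} Let $J=1$ on the directed edges of a geodesic from $y$ to $x$, and let $\pi=1$ on its vertices. By \eqref{Ap}, $v$ takes comparable values at neighbors. So this is a $CE_1$-route of cost $\rho(x,y)+1\lesssim K$. We call it a \emph{path route}.

For the other cases, let $\nu_B$ be the uniform probability on the set of points $z$ of a ball $B$ at which
$$v(z)\le4\mu(B)^{-1/p}\|\chi_B\|\quad\text{and}\quad1/v(z)\le4\mu(B)^{-1/p'}\|\chi_B\|_*.$$
By Chebyshev's inequality this set contains at least half of $B$. Let $B$ and $B'$ be balls of measure $\approx2^{jd}$ whose points are at mutual distance less than $2^{j+2}$. The \emph{hop} from $B$ to $B'$ is the flow $J(z',z)=\nu_{B'}(z')\nu_B(z)$, which carries $\nu_B$ to $\nu_{B'}$. On its support $v(z)/v(z')\lesssim1$, by \eqref{Ap} for a ball containing $B\cup B'$.

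\emph{The case $s<1$.} We spread the mass over dyadically growing balls and then collect it again, an idea used for quantum state transfer in \cite{Tr}. Let $2^{n-1}<2N\le2^n$, and hop along
$$B_0(y),\ B_1(y),\ \dots,\ B_n(y),\ B_n(x),\ \dots,\ B_0(x).$$
For a hop whose larger ball has index $j$, take $\pi=t_j(\nu_B+\nu_{B'})$ with $t_j=2^{(j+n)s/2}$. This gives a $Ct_j^{-1}E_{j+2}$-route of cost $2t_j$. The total cost is $\lesssim2^{ns}\approx K$. The matrix $M=C\sum_{j\le n}t_j^{-1}E_{j+2}$ satisfies $\nr M\lesssim1$, because $2^{js}/t_j=2^{(j-n)s/2}$.

\emph{The case $s=1$.} Now many scales are used in parallel. Let $W=2^n\approx\sqrt N$, and let $z_0=y,\dots,z_l=x$ be a geodesic. For $1\le j\le n$ and $o\in B_n(0)$, hop along the balls $B_j(z_{k2^j}+o)$, $0\le k\le l/2^j$. Let $J$ be the average of these flows over $j$ and $o$. It carries a probability vector in $B(y,3W)$ to one in $B(x,3W)$. It is supported in the $2W$-neighborhood $\Gamma$ of the geodesic, and $\mu(\Gamma)\lesssim NW^{d-1}$.

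For fixed $j$, a given point lies in $B_j(z_{k2^j}+o)$ for $\lesssim(W/2^j)2^{jd}$ pairs $(k,o)$. Consequently
$$J(z',z)\frac{v(z)}{v(z')}\lesssim\frac{W^{1-d}}n\sum_{j=1}^n2^{-j}E_{j+2}(z',z),\qquad J\one+J^T\one\lesssim\frac{W^{1-d}}n.$$
Take $\pi=CW^{1-d}n^{-1/r'}\chi_\Gamma$ and $M=CE_1+Cn^{-1/r}\sum_{j=1}^n2^{-j}E_{j+2}$. Then $\nr M\lesssim1$, and $(J,\pi)$ is an $M$-route of cost $\lesssim Nn^{-1/r'}\approx K$. Averages of path routes join its two ends to $\delta_y$ and $\delta_x$ at cost $\lesssim W\lesssim K$. This proves the claim.

\emph{Step 2: the matrix.} Put $\nu_0=(v\xi)^p$. If $p>1$, put $\nu_1=(\zeta/v)^{p'}$. If $p=1$, put $\nu_1=\delta_z$, where $\zeta(z)=v(z)$. Take an $M$-route $(J,\pi)$ from $\nu_0$ to $\nu_1$ of cost $\lesssim K$, and add $K(\nu_0+\nu_1)$ to $\pi$. Set $\kappa=2\|\pi\|_1\approx K$. On the finite set $F=\operatorname{supp}\pi$ define
$$L=\operatorname{diag}(J\one+\nu_0)-J,\qquad A=v^{-1}\pi^{-1/p'}(L+\pi/\kappa)\pi^{-1/p}v,$$
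and let $A=\kappa^{-1}I$ off $F$. Then $|A|\le CI+M$, so $\nr A\lesssim1$.

We have $L\one=\nu_0$ and $L^T\one=\nu_1$. Hence $T=I-\pi^{-1}L$ satisfies $T\ge0$, $T\one\le\one$ and $T^T\pi\le\pi$, so it is a contraction on $\ell^p_\pi(F)$. Multiplication by $\pi^{1/p}/v$ is an isometry from $\ell^p_\pi(F)$ onto $\ell^p_w(F)$, and it conjugates $(1+1/\kappa)I-T$ to $A$. The Neumann series shows that $A^{-1}\ge0$ and $\nw{A^{-1}}\le\kappa$.

Let $g=(L+\pi/\kappa)^{-1}\nu_0$. Since $(L+\pi/\kappa)\one\ge\nu_0$, we have $0\le g\le\one$. Summing the equations for $g$ gives $\langle\nu_1,g\rangle=1-\langle\pi,g\rangle/\kappa\ge1/2$. Finally $\pi\ge K\nu_0$ and $\pi\ge K\nu_1$, so
$$\tfrac12\le\langle\nu_1,g\rangle=\big\langle v\pi^{-1/p}\nu_1,\ A^{-1}v^{-1}\pi^{-1/p'}\nu_0\big\rangle\le K^{-1}\langle\zeta,A^{-1}\xi\rangle.$$

\subsection{Proof of Theorem \ref{opt.thm}}
The upper bounds follow from Theorems \ref{stab.thm}, \ref{stabend.thm}, \ref{inv.thm}, \ref{invend.thm} and Proposition \ref{omega.prop}. Every matrix $A$ used below has its inverse in $\B_{1,0}$. So $1/\beta_q(A)=\|A^{-1}\|_{\B(\ell^q)}$, and transposition replaces $(p,q)$ by $(p',q')$. In particular we may assume that $p<\infty$.

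(i) Let $B=B(0,c_0\N(K))$. Apply Proposition \ref{transport.prop} with $w=w_0$, taking $(\xi,\zeta)=(\delta_0,\chi_B)$ if $q\le p$ and $(\xi,\zeta)=(\chi_B,\delta_0)$ if $q>p$. Then
$$\|A^{-1}\|_{\B(\ell^q)}\gtrsim K\frac{\|\zeta\|_{p'}\|\xi\|_p}{\|\zeta\|_{q'}\|\xi\|_q}=K\mu(B)^{|1/p-1/q|}.$$
For any $A_p$-weight and $x,y\in B$ with $\rho(x,y)\approx\N(K)$, the choice $(\xi,\zeta)=(\delta_y,\delta_x)$ gives
\begin{equation}\label{entry}
A^{-1}(x,y)\gtrsim K\frac{v(y)}{v(x)},\qquad\nr{A^{-1}}\gtrsim K\N(K)^{s+d}\frac{v(y)}{v(x)}.
\end{equation}
For $w_\theta$, take $x=0$ if $\theta\ge0$ and $y=0$ if $\theta<0$.

(ii) The weights $u_z=(1+\rho(z,\cdot))^{\eta-d}$ are $A_1$-weights, uniformly in $z$. It follows from \eqref{Ap} that $w=u_x^{1-p}u_y$ and $w'=u_y^{1-q}u_x$ are $A_p$- and $A_q$-weights respectively, uniformly in $x$ and $y$. With $v'=(w')^{1/q}$,
$$v(y)/v(x)=v'(x)/v'(y)=(1+\rho(x,y))^{d-\eta}.$$
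Choose $x,y$ as in \eqref{entry}, and use $1/\beta_{q,w'}(A)\ge A^{-1}(x,y)v'(x)/v'(y)$.

(iii) Let $1<p<\infty$. By transposition we may assume that $q<p$. Fix a large integer $l$, and put $F_0=\{0\}$ and $F_k=B_{lk}(0)\setminus B_{l(k-1)}(0)$ for $k\ge1$. Then $\mu(F_k)\ge\mu(B_{lk}(0))/2$. Define
$$\xi_k=\frac{\chi_{F_k}}{\|\chi_{F_k}\|},\qquad\zeta_k=\frac{\chi_{F_k}}{\|\chi_{F_k}\|_*},\qquad Tc=\frac12\sum_{k=0}^{m-1}\langle\zeta_k,c\rangle\xi_{k+1},\qquad A=I-T.$$
The sets $F_k$ are disjoint, so $\nw T\le1/2$ and $\nw{A^{-1}}\le2$. By \eqref{Ap},
$$\langle\zeta_k,\xi_k\rangle\ge\frac1{2[w]},\qquad\|\chi_{F_{k+1}}\|\ge\frac{\|\chi_{B_{l(k+1)}(0)}\|}{2[w]}\ge\frac{\|\chi_{F_k}\|}{2[w]}.$$
Thus the entries of the $k$-th term of $T$ are at most $[w]/\mu(F_k)$. It follows that $T\le C_l\sum_{k<m}E_{l(k+1)+1}$ and $\no A\le C_l'm$.

On the other hand, $A^{-1}\delta_0\ge T^m\delta_0\ge(4[w])^{-m}v(0)\xi_m$. Proposition \ref{weight.prop}(iii), with the norms interchanged, gives $\|\chi_{F_m}\|\lesssim v(0)2^{lmd(1-\epsilon)}$. Hence
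$$\no{A^{-1}}\gtrsim\|A^{-1}\delta_0\|_1\gtrsim(4[w])^{-m}2^{\epsilon dlm}.$$
For $w=w_0$ we also have $\|A^{-1}\delta_0\|_q\gtrsim4^{-m}2^{dlm(1/q-1/p)}$. If $l$ is large, both quantities are $\gtrsim2^m$. Dividing $A$ by $C_l'm$ and taking $m=\lfloor K/(2C_l')\rfloor$ proves the lower bounds.

Finally let $p=1$. Let $\mathbf e=(1,0,\dots,0)$ and let $L\ge1$ be an integer. Put $F_k=\{k\mathbf e\}$ for $k<0$ and $F_k=kL\mathbf e+\{0,\dots,L-1\}^d$ for $k\ge0$. With $\xi_k=\chi_{F_k}/\mu(F_k)$, define
$$A_\pm c=c+\sum_{k\in\mathbb Z}\langle\chi_{F_k},c\rangle(\xi_{k\pm1}-\xi_k).$$
These operators shift the vectors $\xi_k$ in opposite directions, and they fix every $c$ whose sum over each $F_k$ vanishes. So they are inverse to each other, and $\|A_\pm\|_{\B(\ell^1)}\le3$. We have $|A_+|\lesssim E_1+L^{-d}\chi_{\{\rho\le2dL\}}$, so $\no{A_+}\lesssim1$ uniformly in $L$. However, $A_-(-\mathbf e,y)=1$ for every $y\in F_0$, so $\no{A_+^{-1}}\gtrsim L^d$. Moreover $A_+\delta_{-\mathbf e}=\xi_0$, so $\beta_q(A_+)\le L^{-d/q'}$. Letting $L\to\infty$ completes the proof.

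\end{document}
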